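# Non-uniqueness of stationary solutions to coagulation-fragmentation equations with homogeneous rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the total mass does not determine the stationary solution of a coagulation-fragmentation equation with homogeneous rates. The coagulation kernel can be any of the classical positive homogeneous kernels, including the constant and the Brownian one. Particles of size $x$ break in two at a rate proportional to $x^\gamma$, with a self-similar distribution of fragments. For every sufficiently large $\gamma$ we exhibit smooth, positive fragment distributions for which there are at least three stationary solutions of every mass. Each of them is concentrated around one size, and the multiplicity results from the competition of three exponentially rare reactions.

## 1. Introduction

This paper concerns the uniqueness of stationary solutions to the equation

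$$\partial_t f=\mathscr C[f]+\mathscr F[f],\tag{1.1}$$

in which coagulation and fragmentation are described by

$$\mathscr C[f](x)=\frac12\int_0^xK(x-y,y)f(x-y)f(y)\,dy-\int_0^\infty K(x,y)f(x)f(y)\,dy,$$

$$\mathscr F[f](x)=a_0\int_x^\infty y^{\gamma-1}B\Big(\frac xy\Big)f(y)\,dy-a_0x^\gamma f(x).$$

Here $f$ is the density of particles of size $x>0$. Two particles merge at the rate given by the homogeneous kernel $K$. A particle of size $x$ breaks at rate $a_0x^\gamma$, and $B$ is the distribution of the relative sizes of its fragments. We only consider binary breakup, that is, $B(z)=B(1-z)$ and $\int_0^1B=2$. Both processes preserve the mass $M=\int xf$. The general theory is presented in [2].

It is natural to expect that the two processes balance at a state determined by $M$. Under the detailed balance condition this can be established by entropy methods [1, 6, 13], but homogeneous rates do not satisfy that condition in general. For the kernels

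$$K(x,y)=x^{\alpha_1}y^{\alpha_2}+x^{\alpha_2}y^{\alpha_1},\qquad \alpha_1+\alpha_2\in[0,1),\tag{1.2}$$

stationary solutions of every mass exist for all $\gamma>0$ and a large class of functions $B$. This was proved by Escobedo, Mischler and Rodriguez Ricard [9] for $-1\le\alpha_1\le0\le\alpha_2\le1$, and by Laurençot [12] for $0\le\alpha_1\le\alpha_2$. As observed in [12], the method gives no information on uniqueness. Without detailed balance, uniqueness is known for some special coefficients [7, 8], for the discrete equation with small mass [10], and, by a recent result of Bhattacharya and Throm [3], for small perturbations of constant rates. A formal study of the constant kernel with power-law breakup can be found in [11].

The negative results that we know of require a particular structure. Pego and Velázquez [14] found periodic solutions of a finite system in which the largest clusters disintegrate into monomers. Bonacini, Niethammer and Velázquez [4] constructed a continuum of singular stationary solutions with equal mass. In their model $K$ is supported near the diagonal and particles break exactly in half, so that every set $\{2^{n+\rho}\}_{n\in\mathbb Z}$ is invariant. Neither mechanism is available for the kernels (1.2) and a positive function $B$.

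Our main result (Theorem 5.1) gives a negative answer to the uniqueness question in the classes of [9, 12]:

> *For each kernel (1.2) and each sufficiently large $\gamma$, there is a smooth, bounded, binary fragment distribution $B$, positive on $(0,1)$, such that (1.1) has at least three stationary solutions of every mass $M>0$.*

In particular, no stationary solution attracts all the solutions with the same mass. The result holds for a much larger class of kernels, and $B$ only has to satisfy three explicit inequalities. They say that almost all particles break nearly in half, while a fraction of order $0.864^\gamma$ breaks in the proportion $37:63$.

For large $\gamma$ the breakup rate acts as a threshold. Two particles below the threshold merge, and their union splits at once into halves. This averages the sizes and concentrates the distribution in a peak. The use of a variance to quantify concentration by merging and halving is taken from [5]. To leading order the position of the peak is free, and it is selected by the rare reactions that change the number of particles. We show that their net effect changes sign three times as the position varies.

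**Structure of the paper.** Section 2 contains the assumptions and the notion of solution, and Section 3 a convenient normalization. In Section 4 we introduce a problem in which the position of the peak is prescribed, and we state concentration estimates for it. These are proved in Appendix A. Section 5 contains the main result and its proof.

## 2. Assumptions and weak formulation

The kernel $K:(0,\infty)^2\to(0,\infty)$ is continuous, symmetric and homogeneous of some degree $\lambda\in\mathbb R$. We assume that, for some $p\ge1$ and $C_K>0$,

$$\frac1{C_K\,\omega(x)\omega(y)}\le K(x,y)\le C_K\,\omega(x)\omega(y),\qquad\omega(x):=\max\{x,1/x\}^p.\tag{2.1}$$

This covers $x^{\alpha_1}y^{\alpha_2}+x^{\alpha_2}y^{\alpha_1}$ for all real exponents, and the Brownian kernel $(x^{1/3}+y^{1/3})(x^{-1/3}+y^{-1/3})$. We set $q:=p+2$ and $m:=p+q$.

A particle of size $x$ splits into $zx$ and $(1-z)x$, where $z$ is distributed according to a probability measure $\beta$ on $(0,\frac12]$. In the notation of (1.1), $\beta(dz)=B(z)\,dz$. Let

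$$r:=0.864,\qquad\eta:=r^\gamma,\qquad h:=10^{-4},$$

$$Z_0:=[\tfrac12-h,\tfrac12],\qquad Z_1:=[0.37-h,0.37+h],\qquad Z_2:=(0,\tfrac12]\setminus(Z_0\cup Z_1).$$

We call a splitting *even*, *uneven* or *exceptional* according to whether $z$ belongs to $Z_0$, $Z_1$ or $Z_2$. We assume that

$$\int(\tfrac12-z)^2\beta(dz)\le\eta,\qquad\beta(Z_1)\ge\eta,\qquad\int_{Z_2}z^{-m}\beta(dz)\le\eta^3.\tag{2.2}$$

It follows that $\beta(Z_1)\le60\eta$, $\beta(Z_2)\le\eta^3$ and, for large $\gamma$, $\beta(Z_0)\ge\frac12$.

**Remark 2.1.** The simplest example is $\beta=(1-\eta)\delta_{1/2}+\eta\delta_{0.37}$. To obtain a smooth positive $B$, take $\beta=(1-\eta-\varepsilon)\beta_0+\eta\beta_1+\varepsilon\beta_2$. Here the $\beta_i$ are probability measures whose densities are smooth after reflection about $\frac12$. The measure $\beta_0$ is supported in $[\frac12-\eta,\frac12]$, the measure $\beta_1$ is supported in $Z_1$, and $\beta_2$ has density proportional to $(z(1-z))^m$. Then (2.2) holds if $\gamma$ is large and $\varepsilon>0$ is small enough.

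We write $\langle f,\varphi\rangle=\int\varphi\,df$ and

$$\Delta_c\varphi(x,y):=\varphi(x+y)-\varphi(x)-\varphi(y),\qquad\Delta_f\varphi(x,z):=\varphi(zx)+\varphi((1-z)x)-\varphi(x).$$

**Definition 2.2 (Stationary solution).** A nonnegative measure $f$ on $(0,\infty)$ with $\int(x^{-q}+x^{q+\gamma})f(dx)<\infty$ is a *stationary solution* to (1.1) if

$$\frac12\iint K(x,y)\Delta_c\varphi(x,y)\,f(dx)f(dy)+\iint a_0x^\gamma\Delta_f\varphi(x,z)\,\beta(dz)f(dx)=0\tag{2.3}$$

for every continuous $\varphi$ such that $\varphi(x)/(1+x)$ is bounded.

**Lemma 2.3.** *If $\beta$ is absolutely continuous, then so is every stationary solution.*

*Proof.* Let $\nu(x):=\int K(x,y)f(dy)$. By (2.3), the finite measure $(\nu+a_0x^\gamma)f$ is the sum of the gain terms of coagulation and fragmentation. The latter is absolutely continuous. So is the part of the former that involves the absolutely continuous part of $f$. Hence the singular part $f_s$ satisfies

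$$\langle f_s,\nu\rangle\le\frac12\iint K\,df_s\,df_s\le\frac12\langle f_s,\nu\rangle.$$

Since $\nu>0$, this forces $f_s=0$. ∎

## 3. Rescaled variables

We normalize the number of particles and their mean size to one, and regard the threshold for breakup as an unknown $\theta>0$. Let

$$a(y):=(y/\theta)^\gamma.$$

Suppose that a probability measure $g$ with mean $1$ is a stationary solution for the breakup rate $a$. Given $a_0,M>0$ and $\gamma>\lambda$, define

$$\ell(\theta):=\Big(\frac M{a_0\theta^\gamma}\Big)^{\frac1{\gamma+1-\lambda}},\qquad\langle f,\varphi\rangle:=\frac M\ell\int\varphi(\ell y)\,g(dy).\tag{3.1}$$

The two terms of (2.3) acquire the factors $M^2\ell^{\lambda-2}$ and $a_0M\ell^{\gamma-1}\theta^\gamma$, which coincide. Thus $f$ is a stationary solution to (1.1) with mass $M$ and mean size $\ell(\theta)$. As $\ell$ is strictly decreasing, it suffices to find normalized solutions for three different values of $\theta$.

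We will work with $\theta\in[1.44,1.51]$ and with the sets

$$P_k:=[k-kh,k+kh]\quad(k=1,2,3),\qquad A_-:=[0.739,0.741],\qquad A_+:=[1.259,1.261],$$

$$D_1:=[0.739,1.261],\qquad D_2:=[1.738,2.262],\qquad\Omega:=(0,\infty)\setminus(D_1\cup D_2).$$

The peak will lie in $P_1$. The following facts are checked directly.

- **(G1)** $P_1+P_1=P_2$, $\;P_1+P_2=P_3$ and $P_1+D_1\subset D_2$.
- **(G2)** An even splitting of a particle in $D_2$ has both fragments in $D_1$.
- **(G3)** An uneven splitting of a particle in $P_2$ has one fragment in $A_-$ and one in $A_+$.

From now on $\lesssim$, $\gtrsim$ and $\asymp$ denote inequalities up to positive constants depending only on $K$. The symbol $o(1)$ denotes a quantity tending to zero as $\gamma\to\infty$, uniformly in all other parameters. We always assume that $\gamma$ is large, depending only on $K$.

## 4. The constrained problem

For a general $\theta$ we cannot expect a normalized solution. We therefore add a correction to the equation, and we also truncate it.

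For $L\ge10$ let $I_L:=[1/L,L]$. Let $\chi_L:(0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[2/L,L/2]$ and to $0$ outside $I_L$. For a finite measure $g$ on $I_L$ we define the signed measure $Q[g]$ on $I_L$ by

$$\langle Q[g],\varphi\rangle:=\frac12\iint K(y,y')\chi_L(y+y')\Delta_c\varphi\,g(dy)g(dy')+\iint a(y)\chi_L(zy)\Delta_f\varphi\,\beta(dz)g(dy).$$

This formula holds for all bounded Borel functions $\varphi$ on $I_L$. The cut-off equals $1$ for collisions with $y+y'\in[0.2,5]$, and for even or uneven splittings with $y\ge0.6$. These are the only reactions whose rates we will bound from below, so all the estimates will be uniform in $L$.

We introduce the weights

$$U(y):=(y-1)^2\omega(y),\qquad W(y):=\max\{y,1/y\}^q.$$

Let $\mathcal U_L$ be the set of probability measures $g$ on $I_L$ with mean $1$ and $\langle g,U\rangle\le1/\gamma$. Since $(y-1)^2\gtrsim(1+y)^2$ outside $P_1$, every $g\in\mathcal U_L$ satisfies

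$$\int_{P_1^c}(1+y)^2\omega\,dg\lesssim\langle g,U\rangle,\qquad g(P_1)\ge\frac12,\qquad\int(1+y)^2\omega\,dg\lesssim1.\tag{4.1}$$

**Definition 4.1 (Constrained solution).** A *constrained solution* with parameter $\theta$ is a triple $(g,\mu,\sigma)\in\mathcal U_L\times\mathbb R\times[0,\infty)$ such that $\sigma=0$ unless $\langle g,U\rangle=1/\gamma$, and

$$Q[g]+S=\kappa g,\qquad S:=4\mu_+\delta_{5/4}+4\mu_-\delta_{3/4}+\sigma\delta_1,\qquad\kappa:=\mu+4|\mu|+\sigma.\tag{4.2}$$

Here $\mu_\pm\ge0$ are the positive and negative parts of $\mu$.

Notice that $0\le\sigma\le\kappa\le5|\mu|+\sigma$, and that $Q[g]=0$ if $\mu=\sigma=0$. If a function $n$ equals $1$ on $D_1$, then $\langle S,n\rangle=\kappa-\mu$, and (4.2) gives

$$\mu=\langle Q[g],n\rangle+\kappa\langle g,1-n\rangle.\tag{4.3}$$

With $n\equiv1$ we see that the multiplier $\mu$ is the net rate at which the reactions produce particles.

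We denote the splitting flux, and a weighted measure of the particles in $\Omega$, by

$$j(dy):=a(y)g(dy),\qquad X:=\int_\Omega(1+\kappa+a)W\,dg.$$

We also set

$$s=s(\theta):=\max\Big\{r^2,\ \frac\theta{1.9998},\ \frac{1.261\,r}\theta\Big\},$$

so that $s<r$ for $\theta\in[1.44,1.51]$. The next result is proved in Appendix A.

**Theorem 4.2.** *Let $\gamma$ be large, $L\ge10$ and $\theta\in[1.44,1.51]$. Then every constrained solution has $\sigma=0$ and satisfies*

$$\langle g,U\rangle\lesssim\eta,\qquad X+g(D_2)+|\mu|\lesssim s^\gamma,\tag{4.4}$$

$$j(D_1)\lesssim\Big(\frac{1.261\,r}\theta\Big)^\gamma,\qquad j(P_2)\lesssim1,\qquad j(D_2\setminus P_2)\lesssim\eta,\tag{4.5}$$

$$\Big(\frac\theta{2.0002}\Big)^\gamma\lesssim g(P_2)\lesssim\Big(\frac\theta{1.9998}\Big)^\gamma,\qquad g(D_2\setminus P_2)\lesssim\Big(\frac{r\theta}{1.738}\Big)^\gamma,\qquad g(A_\pm)\gtrsim\eta.\tag{4.6}$$

## 5. Multiplicity of stationary solutions

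### 5.1 The main result

Let

$$\theta_1:=1.44,\qquad\theta_2:=1.485,\qquad\theta_3:=1.495,\qquad\theta_4:=1.51.$$

**Theorem 5.1.** *Let $K$ be as in Section 2. There are constants $\gamma_0$ and $C$, depending only on $K$, with the following property. Let $\gamma\ge\gamma_0$, let $\beta$ satisfy (2.2), and let $a_0,M>0$. Then (1.1) has three distinct stationary solutions $f_1,f_2,f_3$ with mass $M$.*

*The mean size of $f_i$ is $\ell_i=\ell(\theta_i^*)$ for some $\theta_i^*\in(\theta_i,\theta_{i+1})$, where $\ell$ is given by (3.1), and*

$$\int\Big(\frac x{\ell_i}-1\Big)^2f_i(dx)\le C\eta\int f_i(dx).$$

*If $\beta$ has a density, then $f_1,f_2,f_3\in L^1(0,\infty)$.*

Together with Remark 2.1, this gives the statement in the Introduction.

**Remark 5.2.** We have not tried to optimize $\gamma_0$, and the value given by the proof is very large. The theorem does not exclude uniqueness for small $\gamma$, or for particular distributions such as $B\equiv2$. We also do not determine the stability of the three solutions.

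### 5.2 Strategy of the proof

We first give a heuristic description, which is not used in the proof. Almost all particles have size $1$. They merge into particles of size $2>\theta$, which usually split evenly. With probability of order $r^\gamma$ the fragments are instead $0.74$ and $1.26$. None of these cycles changes the number of particles. Three rarer reactions do.

1. A particle of size $1.26$ splits before it collides. This creates a particle, and happens at rate $(1.26r/\theta)^\gamma$.
2. Two particles of size $0.74$ merge, at rate $r^{2\gamma}$. If $\theta>1.48$ their union does not split, and a particle is lost.
3. A particle of size $2$ collides before it splits, at rate $(\theta/2)^\gamma$. The resulting particle of size $3$ ends up in four pieces if $\theta<\frac32$, and in two if $\theta>\frac32$. A particle is gained in the first case and lost in the second.

The first reaction dominates at $\theta_1$, the second at $\theta_2$, and the third at $\theta_3$ and $\theta_4$. The signs of $\mu$ should therefore be $+,-,+,-$. We verify this by inserting in (4.3) step functions which count, with a suitable margin, how many particles a given one will eventually contribute. A fixed point argument then gives a zero of $\mu$ in each interval $(\theta_i,\theta_{i+1})$.

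### 5.3 The sign of the multiplier

**Proposition 5.3.** *There is $\delta>0$ such that the following holds for all large $\gamma$ and all $L\ge10$. If $\theta\in[1.44,1.51]$ and $|\theta-\theta_i|\le\delta$, then every constrained solution satisfies $(-1)^{i+1}\mu>0$.*

*Proof.* Suppose that $n=1$ on $D_1$ and $|n|\lesssim1+y$. By (4.1) and Theorem 4.2, $|\langle g,1-n\rangle|\lesssim\eta$ and $\kappa\le5|\mu|$. Hence (4.3) gives $\langle Q[g],n\rangle=(1+O(\eta))\mu$. It is therefore enough to find such an $n$ with $(-1)^{i+1}\langle Q[g],n\rangle>0$. We use (4.1) and (4.4)–(4.6) throughout. In particular, the total mass of $j$ is bounded.

*Step 1: $i=1,3$.* Let $n=1$ on $[0.55,1.497)$, $n=2$ on $[1.497,2.53]$, $n=4$ on $P_3$, and $n=0$ elsewhere.

Consider first the collision of a particle in $P_1$ with one of size $y$.

- If $y<1.497$, then $\Delta_cn=0$.
- If $y\in P_2$, then $\Delta_cn=1$. The contribution is $\gtrsim(\theta/2.0002)^\gamma$.
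- The remaining sizes contribute, in absolute value, $\lesssim g(D_2\setminus P_2)+(\theta/1.497)^\gamma X$. Here we used $a\ge(1.497/\theta)^\gamma$ for these sizes.

Collisions of two particles outside $P_1$ contribute $O(\eta^2)$.

For even splittings with $y\ge1.11$ we have $\Delta_fn\ge0$. Indeed, $\Delta_fn=1$ on $[1.11,1.497)$, $\Delta_fn=0$ on $[1.497,2.53]\cup P_3$, and $n(y)=0$ otherwise. The parents in $A_+$ contribute $\gtrsim(1.259r/\theta)^\gamma$. The contribution of the parents with $y<1.11$ is bounded in absolute value by a multiple of

$$j((0,1.11))\lesssim(1.0001/\theta)^\gamma+(1.11/\theta)^\gamma\eta\lesssim(1.0001/\theta)^\gamma.$$

By (G3), $\Delta_fn=0$ for uneven splittings with parent in $P_2$. The other uneven splittings contribute $O(\eta\,j(P_2^c))=O(\eta^2)$, and the exceptional ones $O(\eta^3)$. Altogether,

$$\langle Q[g],n\rangle\ge c\,b^\gamma-C\,e^\gamma,$$

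where $c,C>0$ depend only on $K$, and the numbers $b$ and $e$ are

$$b:=\max\Big\{\frac\theta{2.0002},\frac{1.259\,r}\theta\Big\},\qquad e:=\max\Big\{r^2,\frac{r\theta}{1.738},\frac{s\theta}{1.497},\frac{1.0001}\theta\Big\}.$$

*Step 2: $i=2,4$.* Let $t:=1.483$ if $i=2$, and $t:=1.505$ if $i=4$. Let $n=0$ on $(0,0.45)$, $n=1$ on $[0.45,t)$, $n=2$ on $[t,2.53]$, and $n(y)=4y$ for $y>2.53$. If $i=4$ we modify this definition by setting $n=2$ on $P_3$. In both cases $n(y)\le4y$ everywhere.

Consider again the collision of a particle in $P_1$ with one of size $y$.

- If $y\le1.529$, then $\Delta_cn\le0$.
- The sizes $y>1.529$ outside $P_2$ contribute $\lesssim g(D_2\setminus P_2)+(\theta/1.529)^\gamma X$.
- If $i=2$, the sizes in $P_2$ contribute $\lesssim(\theta/1.9998)^\gamma$. If $i=4$ they have $\Delta_cn=-1$, and contribute at most $-c(\theta/2.0002)^\gamma$.

Next, let both particles lie outside $P_1$. If both are in $D_1$, their sum is at most $2.522$, so $\Delta_cn\le0$. If $i=2$ and both are in $A_-$, their sum is at most $1.482<t$. Then $\Delta_cn=-1$, and these collisions contribute at most $-c\eta^2$. If one of the particles is outside $D_1$, the contribution is $\lesssim\eta(X+g(D_2))\lesssim(rs)^\gamma$.

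We turn to the splittings. The parents with $y<t$ contribute $\lesssim j(D_1)+(t/\theta)^\gamma X$. For parents with $n(y)=4y$ we have $\Delta_fn\le0$ for every $z$. All the remaining parents have $n(y)=2$, so that $\Delta_fn\le0$ whenever both fragments are smaller than $t$. This is the case for their even splittings, since $3.0003\cdot0.5001<1.505$ and $2.53\cdot0.5001<1.483$. It is also the case for uneven splittings with $y\in D_2$, since $2.262\cdot0.6301<1.483$. The other splittings contribute $\lesssim\eta X+\eta^3\lesssim(rs)^\gamma$.

We conclude that

$$\langle Q[g],n\rangle\le-c\,b^\gamma+C\,e^\gamma.$$

For $i=4$ this holds with

$$b:=\frac\theta{2.0002},\qquad e:=\max\Big\{\frac{r\theta}{1.738},\frac{s\theta}{1.529},rs,\frac{1.261\,r}\theta,\frac{st}\theta\Big\}.$$

For $i=2$ it holds with $b:=r^2$, and with $\theta/1.9998$ added to the maximum that defines $e$.

*Step 3: conclusion.* At the four points we have the following values.

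| $\theta$ | $s$ | $b$ | $e$ |
|---|---|---|---|
| $1.44$ | $1.261r/\theta$ | $>0.7553$ | $<0.7465$ |
| $1.485$ | $r^2$ | $>0.7464$ | $<0.7455$ |
| $1.495$ | $\theta/1.9998$ | $>0.7474$ | $<0.7466$ |
| $1.51$ | $\theta/1.9998$ | $>0.7549$ | $<0.7526$ |

Since $b$ and $e$ are continuous in $\theta$, there is $\delta>0$ such that $e/b\le1-\delta$ whenever $|\theta-\theta_i|\le\delta$. The claim follows for large $\gamma$. ∎

### 5.4 Fixed point argument

**Proposition 5.4.** *Let $\gamma$ be large, $L\ge10$ and $i\in\{1,2,3\}$. There are $\theta\in[\theta_i+\delta,\theta_{i+1}-\delta]$ and $g\in\mathcal U_L$ such that $Q[g]=0$.*

*Proof.* Let $J:=[\theta_i,\theta_{i+1}]$. The set $J\times\mathcal U_L$ is nonempty and convex, and it is compact when $\mathcal U_L$ carries the weak-$*$ topology. The truncated rates are bounded and continuous, so $Q[g]$ depends continuously on $(\theta,g)$. We set

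$$\mu:=\langle Q[g],1\rangle,\qquad R:=Q[g]+4\mu_+\delta_{5/4}+4\mu_-\delta_{3/4}-(\mu+4|\mu|)g.$$

Since $\langle Q[g],y\rangle=0$, we have $\langle R,1\rangle=\langle R,y\rangle=0$. Moreover $R\ge-\Lambda g$ for a constant $\Lambda>0$ independent of $(\theta,g)\in J\times\mathcal U_L$. Hence $\tilde g:=g+R/\Lambda$ is a probability measure on $I_L$ with mean $1$.

Let $\tau:=1/\max\{1,\gamma\langle\tilde g,U\rangle\}$, and let $\Pi$ be the projection of $\mathbb R$ onto $J$. As $U(1)=0$, the formula

$$\mathcal T(\theta,g):=\Big(\Pi\big(\theta+(-1)^{i+1}\mu\big),\ \tau\tilde g+(1-\tau)\delta_1\Big)$$

defines a continuous map of $J\times\mathcal U_L$ into itself. By the Schauder–Tychonoff theorem it has a fixed point $(\theta,g)$.

The equation for the second component reads $R=\sigma(g-\delta_1)$, with $\sigma:=\Lambda(1-\tau)/\tau\ge0$. If $\sigma>0$, then $\tau<1$ and $\langle g,U\rangle=1/\gamma$. Thus $(g,\mu,\sigma)$ is a constrained solution, and $\sigma=0$ by Theorem 4.2.

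The equation for the first component gives $(-1)^{i+1}\mu\le0$ if $\theta=\theta_i$, and $(-1)^{i+1}\mu\ge0$ if $\theta=\theta_{i+1}$. Both cases contradict Proposition 5.3. Therefore $\theta$ is an interior point of $J$, which forces $\mu=0$ and $Q[g]=0$. By Proposition 5.3 again, $\theta$ is at distance at least $\delta$ from the endpoints. ∎

*Proof of Theorem 5.1.* Fix $\gamma$ and $i$, and let $(\theta_L,g_L)$ be given by Proposition 5.4. Theorem 4.2 implies

$$\sup_L\int(y^{-q}+y^{q+\gamma})\,g_L(dy)<\infty.\tag{5.1}$$

Along a subsequence $L\to\infty$, we have $\theta_L\to\theta_i^*\in(\theta_i,\theta_{i+1})$, and $g_L$ converges narrowly to a probability measure $g$ on $(0,\infty)$. This measure has mean $1$, has finite moments as in (5.1), and satisfies $\int(y-1)^2dg\lesssim\eta$.

Let $\varphi$ be as in Definition 2.2. The integrands in $\langle Q[g_L],\varphi\rangle$ are bounded by multiples of $(1+y)(1+y')\omega(y)\omega(y')$ and of $y^\gamma(1+y)$. They are uniformly integrable by (5.1), because $q=p+2$. Furthermore, $\chi_L(y+y')$ and $\int\chi_L(zy)\beta(dz)$ converge to $1$ locally uniformly. We can thus pass to the limit, and $g$ is a stationary solution for the breakup rate $(y/\theta_i^*)^\gamma$.

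The scaling (3.1) turns $g$ into a stationary solution $f_i$ with mass $M$ and mean size $\ell(\theta_i^*)$. The three mean sizes are different, hence so are the three solutions. The last assertion is Lemma 2.3. ∎

## Appendix A. Proof of the concentration estimates

*Proof of Theorem 4.2.* Let $u:=\langle g,U\rangle\le1/\gamma$ and

$$E:=u^2+\eta u+\Big(\frac\theta{1.9998}\Big)^\gamma+\Big[\Big(\frac\theta{1.738}\Big)^\gamma+\Big(\frac{1.261}\theta\Big)^\gamma\Big]u.$$

For $\theta\in[1.44,1.51]$ we have

$$E=o(1)(u+\eta),\qquad\eta^3+(1.0001/\theta)^\gamma\lesssim E.\tag{A.1}$$

All the integrals below are finite, because $g$ is supported in $I_L$.

For a Borel set $A$, let $F(A)$ be the rate at which particles are created in $A$:

$$F(A):=\frac12\iint K\chi_L(y+y')\mathbf 1_A(y+y')\,dg\,dg+\iint\chi_L(zy)\big[\mathbf 1_A(zy)+\mathbf 1_A((1-z)y)\big]\beta(dz)j(dy).$$

By (2.1) and (4.1), a particle of size $y\in[0.6,3]$ collides at a rate comparable to $1$. It splits at a rate between $a(y)/2$ and $a(y)$. Testing (4.2) with $\mathbf 1_A$ therefore gives

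$$\int_A(1+\kappa+a)\,dg\asymp F(A)+S(A)\qquad\text{for }A\subset[0.6,3].\tag{A.2}$$

Recall that $S$ is supported in $D_1$.

*Step 1: the region $D_2$.* Collisions contribute $\lesssim1$ to $F(D_2)$. They contribute $\lesssim u$ to $F(D_2\setminus P_2)$, since one of the two particles must lie outside $P_1$. An even or uneven splitting with a fragment in $D_2$ has a parent larger than $2.7$, hence in $\Omega$. Exceptional splittings contribute $\lesssim\eta^3(j(D_2)+X)$. By (A.2),

$$j(D_2)\lesssim1+X,\qquad j(D_2\setminus P_2)\lesssim u+\eta^3+X.\tag{A.3}$$

We have $a\ge(1.9998/\theta)^\gamma$ on $P_2$ and $a\ge(1.738/\theta)^\gamma$ on $D_2$. Similarly, $a\le(1.0001/\theta)^\gamma$ on $P_1$ and $a\le(1.261/\theta)^\gamma$ on $D_1$. It follows that

$$g(D_2)+j(D_1)\lesssim E+o(1)X.\tag{A.4}$$

*Step 2: the region $\Omega$.* We partition $\Omega$ into the sets

$$\Omega_1:=(0,0.6),\qquad\Omega_2:=(2.52,\infty),\qquad\Omega_3:=(1.261,1.59),$$

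$$\Omega_4:=[0.6,0.739),\qquad\Omega_5:=[1.59,1.738)\cup(2.262,2.52].$$

Let $X_k$ be the part of the integral $X$ over $\Omega_k$. We prove, in this order, that

$$X_k\lesssim E+o(1)X,\qquad k=1,\dots,5.\tag{A.5}$$

We begin with a remark on uneven and exceptional splittings. Let $\varphi$ vanish on $D_1$ and satisfy $0\le\varphi\lesssim y^{-m}+y^q$. For $\gamma\ge m$ we have $ay^{-m}\le1$ on $(0,1]$, so that $\int_\Omega(y^{-m}+y^q)\,dj\lesssim X$. By (2.2), (G3), (A.3) and (A.4), the fragments of these splittings contribute to $\langle Q[g],\varphi\rangle$ at most a multiple of

$$\eta\big(j(D_1)+j(D_2\setminus P_2)+X\big)+\eta^3j(P_2)\lesssim E+o(1)X.\tag{A.6}$$

For $k=1$ we test (4.2) with $\varphi=y^{-m}\mathbf 1_{\Omega_1}$. This function is nonnegative and nonincreasing, so $\Delta_c\varphi\le0$. Moreover $\Delta_c\varphi(y,y')=-\varphi(y)$ for $y'\in P_1$. By (2.1), the collision term is at most $-c\int_{\Omega_1}W\,dg$. An even splitting with a fragment in $\Omega_1$ has a parent smaller than $1.21$. These splittings contribute at most a multiple of

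$$\int_{(0,1.21)}y^{-m}\,dj\lesssim j(D_1)+\theta^{-\gamma}X.$$

Since $a\le1$ and $W\le\varphi$ on $\Omega_1$, the bounds (A.4) and (A.6) give (A.5).

For $k=2$ we test with $\varphi=y^q\mathbf 1_{\Omega_2}$. We always have $\Delta_f\varphi\le0$, and $\Delta_f\varphi\le-\varphi(y)/2$ for even splittings. The splitting term is therefore at most $-c\int_{\Omega_2}aW\,dg$. Consider a collision with $y\ge y'$ and $y+y'>2.52$. If $y\le1.519$, both sizes lie in $(1.001,1.519]$, and the contribution is $\lesssim u^2$. If $y>1.519$, then

$$K(y,y')\varphi(y+y')\lesssim y^{p+q}\omega(y'),\qquad y^p\lesssim(\theta/1.519)^\gamma a(y).$$

The contribution is then $\lesssim g(D_2)+(\theta/1.519)^\gamma X$. As $\theta\le1.51$ and $a\ge1$ on $\Omega_2$, we obtain (A.5).

For $k=3,4,5$ we use (A.2). Collisions of two particles outside $P_1$ contribute $\lesssim u^2$ to $F(\Omega_k)$. Uneven and exceptional splittings are covered by (A.6). The possible origins of the remaining contributions are listed below.

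| Particle created in | Partner of a particle in $P_1$ | Parent in an even splitting |
|---|---|---|
| $\Omega_3$ | $\Omega_1$ | $\Omega_2$ |
| $\Omega_4$ | none | $D_1\cup\Omega_3$ |
| $\Omega_5$ | $\Omega_1\cup\Omega_3\cup\Omega_4$ | $\Omega_2$ |

Hence $X_k\lesssim E+o(1)X+X_1+\dots+X_{k-1}$, which completes the proof of (A.5).

Summing over $k$ and absorbing the term $o(1)X$, we find $X\lesssim E$. By (A.3) and (A.4),

$$X+j(D_1)+\int_{D_1^c}(1+y)\omega\,dg\lesssim E,\qquad j(D_2)\lesssim1,\qquad j(D_2\setminus P_2)\lesssim u+E.\tag{A.7}$$

*Step 3: the multiplier.* We use (4.3) with $n=\mathbf 1_{D_1}+2\cdot\mathbf 1_{D_2}$. By (G1)–(G3), there is no contribution to $\langle Q[g],n\rangle$ from collisions between $P_1$ and $D_1$, from even splittings in $D_2$, or from uneven splittings in $P_2$.

The other collisions involve either two particles outside $P_1$ or one outside $D_1$, and contribute $O(u^2+E)$. The other splittings contribute at most a multiple of $j(D_1)+X+\eta j(D_2\setminus P_2)+\eta^3$ in absolute value. Thus $|\langle Q[g],n\rangle|\lesssim E$. Since $|1-n|\le\mathbf 1_{D_1^c}$ and $\kappa g(\Omega)\le X$, we get

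$$|\mu|\lesssim E+\kappa g(D_2).$$

Now $g(D_2)\lesssim(\theta/1.738)^\gamma=o(1)/\gamma$, and $\sigma/\gamma=\sigma u$ by Definition 4.1. As $\kappa\le5|\mu|+\sigma$, we have $\kappa g(D_2)\le o(1)(|\mu|+\sigma u)$. Therefore

$$|\mu|+\kappa g(D_2)\lesssim E+o(1)\sigma u.\tag{A.8}$$

*Step 4: the variance.* Let

$$v:=\int_{D_1}(y-1)^2dg,\qquad\psi(y):=(y-1)^2\mathbf 1_{D_1}(y)+\tfrac12(y-2)^2\mathbf 1_{D_2}(y).$$

For $y,y'\in D_1$ we have $\Delta_c\psi\le-\frac12(y-y')^2$, with equality if $y+y'\in D_2$. Since $g$ has mean $1$, (A.7) yields $|\int_{D_1}(y-1)\,dg|\lesssim E$. Consequently

$$\iint_{D_1\times D_1}(y-y')^2dg\,dg=2g(D_1)v-2\Big(\int_{D_1}(y-1)\,dg\Big)^2\ge v-CE.$$

These collisions thus contribute at most $-cv+CE$ to $\langle Q[g],\psi\rangle$. All other collisions, and the splittings with parent outside $D_2$, contribute $\lesssim E$ by (A.7).

By (G2), an even splitting of $y\in D_2$ has $\Delta_f\psi=2(\frac12-z)^2y^2$. In view of (2.2) and of $j(D_2)\lesssim1$, the splittings of all three types with parent in $D_2$ contribute $\lesssim\eta$. Finally, $\langle S,\psi\rangle=|\mu|/4$. Testing (4.2) with $\psi$ gives

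$$(1+\kappa)v\lesssim\eta+E+|\mu|.$$

We combine this with $U\lesssim W$, (A.7) and (A.8):

$$(1+\kappa)u\lesssim(1+\kappa)v+X+(1+\kappa)g(D_2)\lesssim\eta+E+o(1)\sigma u.$$

Since $\sigma\le\kappa$ and $E=o(1)(u+\eta)$, we conclude that $u\lesssim\eta$. In particular $u<1/\gamma$, and hence $\sigma=0$.

Inserting $u\lesssim\eta$ in the definition of $E$, and using $r/1.738<1/1.9998$, we find $E\lesssim s^\gamma$. The upper bounds in (4.4)–(4.6) now follow from (A.7), (A.8) and the bounds on $a$ in Step 1. For $j(D_1)$ we also use $1.0001<1.261r$.

*Step 5: lower bounds.* We now know that $\kappa\le5|\mu|\lesssim1$. Collisions within $P_1$ give $F(P_2)\gtrsim1$. As $a\ge1$ on $P_2$, (A.2) implies $j(P_2)\gtrsim1$, and therefore $g(P_2)\gtrsim(\theta/2.0002)^\gamma$.

By (G3) and (2.2), $F(A_\pm)\ge\beta(Z_1)j(P_2)\gtrsim\eta$. As $a\le1$ on $A_\pm$, a last application of (A.2) gives $g(A_\pm)\gtrsim\eta$. ∎

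## References

[1] M. Aizenman and T. A. Bak, *Convergence to equilibrium in a system of reacting polymers*, Comm. Math. Phys. 65 (1979).

[2] J. Banasiak, W. Lamb and Ph. Laurençot, *Analytic Methods for Coagulation-Fragmentation Models*, Vols. I–II, CRC Press, 2019.

[3] A. Bhattacharya and S. Throm, *Convergence to equilibrium for a class of coagulation-fragmentation equations without detailed balance*, arXiv:2602.10059 (2026).

[4] M. Bonacini, B. Niethammer and J. J. L. Velázquez, *Solutions with peaks for a coagulation-fragmentation equation. Part I: stability of the tails*, Comm. Partial Differential Equations 45 (2020).

[5] M. Bonacini, B. Niethammer and J. J. L. Velázquez, *Solutions with peaks for a coagulation-fragmentation equation. Part II: aggregation in peaks*, Ann. Inst. H. Poincaré Anal. Non Linéaire 38 (2021).

[6] J. A. Cañizo, *Convergence to equilibrium for the discrete coagulation-fragmentation equations with detailed balance*, J. Stat. Phys. 129 (2007).

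[7] P. Degond, J.-G. Liu and R. L. Pego, *Coagulation-fragmentation model for animal group-size statistics*, J. Nonlinear Sci. 27 (2017).

[8] P. B. Dubovskiĭ and I. W. Stewart, *Trend to equilibrium for the coagulation-fragmentation equation*, Math. Methods Appl. Sci. 19 (1996).

[9] M. Escobedo, S. Mischler and M. Rodriguez Ricard, *On self-similarity and stationary problem for fragmentation and coagulation models*, Ann. Inst. H. Poincaré Anal. Non Linéaire 22 (2005).

[10] N. Fournier and S. Mischler, *Exponential trend to equilibrium for discrete coagulation equations with strong fragmentation and without a balance condition*, Proc. R. Soc. Lond. A 460 (2004).

[11] P. L. Krapivsky, *Aggregation-fragmentation processes with broken detailed balance*, arXiv:2605.22383 (2026).

[12] Ph. Laurençot, *Stationary solutions to coagulation-fragmentation equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 36 (2019); arXiv:1904.01868.

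[13] Ph. Laurençot and S. Mischler, *Convergence to equilibrium for the continuous coagulation-fragmentation equation*, Bull. Sci. Math. 127 (2003).

[14] R. L. Pego and J. J. L. Velázquez, *Temporal oscillations in Becker–Döring equations with atomization*, Nonlinearity 33 (2020); arXiv:1905.02605.
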